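\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\qed}{\ \rule{1ex}{1ex}}
\newenvironment{proof}{\noindent{\bf Proof:}}{\qed\medskip}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof For Maximal Independent Sets In Graphs With At Most $r$ Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goh, Koh, Sagan, and Vatter determined which graphs with $n\ge 3r-1$ vertices and at most $r$ cycles have the most maximal independent sets, and did the same for connected graphs with $n\ge3r$. We give a short proof of their theorem, including all cases of equality, that uses no earlier extremal result and no computer.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. A set of vertices is {\em independent\/} when its members are pairwise nonadjacent, and it is a {\em maximal\/} independent set when no vertex can be added without destroying this property. The number of maximal independent sets of a graph $G$ is written $m(G)$.

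Moon and Moser~\cite{mm}, answering a question of Erd\H{o}s and Moser, found the largest value of $m(G)$ among graphs with $n$ vertices. Trees were treated by Wilf~\cite{wilf} and Sagan~\cite{sagan}, connected graphs by F\"uredi~\cite{furedi} and by Griggs, Grinstead, and Guichard~\cite{ggg}, and graphs with at most one cycle by Jou and Chang~\cite{jc}. Goh, Koh, Sagan, and Vatter~\cite{gksv} then allowed at most $r$ cycles. Their result, Theorem~\ref{main} below, covers arbitrary graphs with $n\ge3r-1$ and connected graphs with $n\ge3r$. Sagan and Vatter~\cite{sv} used it to settle the remaining connected cases. More recently, Palmer and Patk\'os~\cite{pp}, building on Wood's short proof~\cite{wood} of the Moon-Moser bound, obtained a result which contains the inequality for arbitrary graphs with $n\ge 3r$. It does not address connected graphs or the cases of equality.

The proof in~\cite{gksv} is a double induction on $n$ and $r$. It relies on the theorems of Moon and Moser, of Griggs, Grinstead, and Guichard, of Wilf, and of Jou and Chang, as well as on ear decompositions and a computer check for $n\le7$. We remove all of these by making three changes. First, the bound for arbitrary graphs is extended to all $n$ and $r$, so that the estimates follow from a few scaling rules and need not be split by parity. Second, that bound is proved by deleting any vertex of any cycle, with no study of blocks. Third, in a connected graph we move pendant paths instead of deleting them. Every use of induction then lowers $r$ and stays in the range $n\ge3r$, so the boundary values $n=3r$ and $n=3r+1$ need no separate treatment.

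Several ingredients are borrowed. Lemma~\ref{count} is standard. The deletions made in Claims~\ref{deg} and~\ref{long} and at the last step of Proposition~\ref{conn} follow~\cite{gksv}, and the removal of a duplicated vertex in Claim~\ref{leaves} appears in~\cite{sv}. Comparing an extremal graph with a local modification of itself goes back to~\cite{mm}, although the move in Claim~\ref{tails} is not the one used there. Everything we need is proved below. Section~\ref{lemmas} describes the extremal graphs and collects three lemmas, and Section~\ref{pmt} proves the theorem.

\section{Extremal graphs and counting lemmas}\label{lemmas}

We write $G\uplus H$ for a disjoint union and $tG$ for $t$ disjoint copies of $G$. As usual, $K_n$, $P_n$, and $C_n$ are the complete graph, path, and cycle on $n$ vertices, and $N[x]$ consists of $x$ and its neighbors. A {\em leaf\/} is a vertex of degree 1. The graph with no vertices has $m=1$. All congruences are modulo 2.

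\begin{lemma}\label{count}
Let $G$ and $H$ be graphs.
\begin{enumerate}
\item[(1)] We have $m(G\uplus H)=m(G)m(H)$.
\item[(2)] If $H$ is an induced subgraph of $G$, then $m(H)\le m(G)$.
\item[(3)] For every vertex $x$ of $G$,
$$m(G)\le m(G-x)+m(G-N[x]).$$
Equality holds if $x$ has a neighbor $u$ with $N[u]\subseteq N[x]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is clear. For (2), extend each maximal independent set of $H$ to one of $G$, and note that intersecting with $V(H)$ recovers the original. For (3), the maximal independent sets of $G$ containing $x$ correspond to those of $G-N[x]$, and the others are maximal in $G-x$. If $u$ exists, then every maximal independent set of $G-x$ meets $N[u]$, so it contains a neighbor of $x$ and is maximal in $G$.
\end{proof}

Two cases of equality will recur. If $v$ is a leaf with neighbor $x$, then
\begin{equation}\label{leaf}
m(G)=m(G-v-x)+m(G-N[x]).
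\end{equation}
If $xuv$ is a triangle with $\deg u=\deg v=2$, then
\begin{equation}\label{tri}
m(G)=2m(G-x-u-v)+m(G-N[x]).
\end{equation}

Call a graph {\em basic\/} if each of its components is $K_2$ or $K_3$. For any integers $n$ and $r$, let $t$ be the member of $\{r-1,r\}$ with $t\equiv n$, and put
$$
g(n,r):=3^t\cdot2^{\frac{n-3t}{2}}.
$$
When $r\ge1$ and $n\ge3r-1$, this is the number of maximal independent sets of the basic graph
$$
G(n,r):=tK_3\uplus\tfrac{n-3t}{2}K_2.
$$
For other parameters $g(n,r)$ need not be an integer, but it will still serve as an upper bound.

\begin{lemma}\label{scale}
For all $n$ and $r$ we have
$$
g(n-2,r)=\tfrac12\,g(n,r),\qquad g(n-1,r-1)=\tfrac23\,g(n,r),\qquad g(n-1,r)\le\tfrac34\,g(n,r).
$$
Moreover, $g(n,r-1)$ equals $\frac89\,g(n,r)$ if $n\equiv r$, and equals $g(n,r)$ otherwise. In particular, $g$ is strictly increasing in $n$ and weakly increasing in $r$.
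\end{lemma}
\begin{proof}
Replacing $(n,t)$ by $(n-2,t)$, $(n-1,t-1)$, $(n-1,t+1)$, or $(n,t-2)$ multiplies $3^t2^{(n-3t)/2}$ by $\frac12$, $\frac23$, $\frac34$, or $\frac89$, respectively.
\end{proof}

We turn to connected graphs. A {\em bouquet\/} is obtained from $tK_3\uplus kK_2$ by adding a vertex, called the {\em center}, joining it to one vertex of each component, and then joining it to the second vertex of $s$ of the copies of $K_2$, where $0\le s\le k$. It has $3t+2k+1$ vertices and $t+s$ cycles. For $r\ge1$ and $n\ge3r$, let $C(n,r)$ be the bouquet on $n$ vertices with $(t,s)=(r-1,1)$ if $n\equiv r$, and with $(t,s)=(r,0)$ otherwise. It is the only bouquet with $n$ vertices, $r$ cycles, and $s\le1$. Let $E$ be the bouquet with $(t,k,s)=(0,3,2)$. For all $r\ge0$ define
$$
c(n,r):=g(n-1,r)+\eps(n,r),\qquad\mbox{where}\quad
\eps(n,r):=\begin{cases}2^{r-1}&\mbox{if $n\equiv r$,}\\ 0&\mbox{if $n\not\equiv r$.}\end{cases}
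$$
Thus $c(n,r)$ is $3^{r-1}2^{(n-3r+2)/2}+2^{r-1}$ in the first case and $3^r2^{(n-3r-1)/2}$ in the second.

\begin{lemma}\label{bouquet}
Suppose $r\ge0$ and $n\ge\max\{6,3r\}$.
\begin{enumerate}
\item[(1)] If $r\ge1$, then $c(n,r-1)\le c(n,r)$, with equality exactly when $(n,r)=(7,2)$.
\item[(2)] A bouquet $G$ with $n$ vertices and at most $r$ cycles has $m(G)\le c(n,r)$. For $r\ge1$, equality holds exactly when $G\cong C(n,r)$, or $(n,r)=(7,2)$ and $G$ is $C(7,1)$ or $E$.
\end{enumerate}
\end{lemma}
\begin{proof}
The difference $c(n,r)-c(n,r-1)$ is $2^{r-1}$ if $n\equiv r$, and is $3^{r-2}2^j-2^{r-2}$ if $n=3r+1+2j$. Since $j\ge1$ when $r=1$, the latter is positive except at $(r,j)=(2,0)$, where it vanishes. This gives (1).

For (2), first let $s=0$. Each of the $t+k$ complete graphs then has a vertex with no neighbor outside it. So a maximal independent set takes one vertex from each of them, and these choices determine whether it contains the center. Hence $m(G)=3^t2^k=c(n,t)$. If $s\ge1$, then Lemma~\ref{count}~(3), applied at the center, gives $m(G)=3^t2^k+2^t=c(n,t+1)$. In both cases $m(G)=c(n,q)$ with $q=t+\min\{s,1\}\le t+s\le r$. By (1), $m(G)\le c(n,r)$, with equality exactly when $q=r$ or $(n,r,q)=(7,2,1)$. The first alternative says that $G\cong C(n,r)$. The second says that $t=0$, $k=3$, and $s$ is 1 or 2.
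\end{proof}

\section{Proof of the main theorem}\label{pmt}

Here is the result of~\cite{gksv} in full.

\begin{theorem}[Goh, Koh, Sagan, and Vatter]\label{main}
Suppose that $r\ge1$ and that $G$ has $n$ vertices and at most $r$ cycles.
\begin{enumerate}
\item[(I)] If $n\ge3r-1$, then $m(G)\le g(n,r)$, and $G(n,r)$ is the only graph attaining the bound.
\item[(II)] If $n\ge3r$ and $G$ is connected, then $m(G)\le c(n,r)$. The graphs attaining the bound are $C(n,r)$ and, in addition, $P_4$ for $(n,r)=(4,1)$, $C_5$ for $(n,r)=(5,1)$, and $C(7,1)$ and $E$ for $(n,r)=(7,2)$.
\end{enumerate}
\end{theorem}

We prove one proposition for each part. Both allow $r=0$, and the first places no condition on $n$.

\begin{proposition}\label{all}
If $G$ has $n\ge0$ vertices and at most $r\ge0$ cycles, then $m(G)\le g(n,r)$. The inequality is strict unless $G$ is basic.
\end{proposition}
\begin{proof}
Use induction on $n$, starting from $1=g(0,0)\le g(0,r)$. If some vertex $x$ lies on a cycle, then
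$$
m(G)\le m(G-x)+m(G-N[x])\le g(n-1,r-1)+g(n-3,r-1)=g(n,r).
$$
Equality forces $\deg x=2$, with both $G-x$ and $G-N[x]$ basic. The two neighbors of $x$ lie in the same component of $G-x$. This component must be $K_2$, because $G-N[x]$ has no isolated vertex. So $G$ is basic.

Now let $G$ be a forest. If it has an isolated vertex, then $m(G)\le g(n-1,r)<g(n,r)$. Otherwise it has a leaf $v$, with neighbor $x$, and (\ref{leaf}) gives $m(G)\le2g(n-2,r)=g(n,r)$. Equality forces $\deg x=1$ with $G-v-x$ basic, so again $G$ is basic.
\end{proof}

A basic graph with $n$ vertices and $t\le r$ triangles has $t\equiv n$ and $m=g(n,t)$. By Lemma~\ref{scale}, this equals $g(n,r)$ exactly when $t\in\{r-1,r\}$. Part (I) follows.

\begin{proposition}\label{conn}
Let $r\ge0$ and $n\ge\max\{3,3r\}$. If $G$ is connected, with $n$ vertices and at most $r$ cycles, then $m(G)\le c(n,r)$. The inequality is strict unless $G$ is a bouquet, $P_4$, or $C_5$.
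\end{proposition}
\begin{proof}
If $n\le5$, then $r\le1$ and the statement can be read from the following table, in which $P_3$ and $P_5$ are bouquets.
$$
\begin{array}{c|c|c|l}
n&c(n,0)&c(n,1)&\mbox{graphs and their values of $m$}\\ \hline
3&2&3&P_3:2;\quad C(3,1):3\\
4&19/6&3&P_4,\ C(4,1):3;\quad K_{1,3},\ C_4:2\\
5&4&5&P_5:4;\quad C_5,\ C(5,1):5;\quad\mbox{five others: at most 3}
\end{array}
$$
(The five others are two trees, a 4-cycle with one leaf attached, and the two triangles with two leaves attached.)

For $n\ge6$ we use induction on $r$. The induction hypothesis will be invoked only when $G$ has a cycle, and only for fewer cycles and at least $n-3$ vertices, so the parameters always remain in range. Let $G$ maximize $m$ among the graphs under consideration. Write $\gamma=g(n-1,r)$ and $\eps=\eps(n,r)$, and assume that
$$
m(G)\ge c(n,r)=\gamma+\eps.
$$
By Lemma~\ref{bouquet}~(2), it is enough to show that $G$ is a bouquet. Lemma~\ref{scale} gives
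$$
g(n-2,r-1)=\tfrac23\gamma,\qquad g(n-4,r-1)=\tfrac13\gamma,
$$
and so, for $r\ge1$,
$$
c(n-1,r-1)=\tfrac23\gamma+\tfrac12\eps,\qquad c(n-3,r-1)=\tfrac13\gamma+\tfrac12\eps.
$$

\begin{claim}\label{deg}
Every vertex of degree at least 3 is a cutvertex.
\end{claim}

Suppose $\deg v\ge3$ and $G-v$ is connected. Any two neighbors of $v$ are joined by a path in $G-v$, so $v$ lies on at least three cycles. By Lemma~\ref{count}~(3), induction, and Proposition~\ref{all},
$$
m(G)\le c(n-1,r-3)+g(n-4,r-3)=\tfrac{16}{27}\gamma+\tfrac18\eps+\tfrac8{27}\gamma<\gamma+\eps,
$$
a contradiction.

\begin{claim}\label{leaves}
The neighbor $x$ of a leaf $v$ is adjacent to no other leaf and lies on no cycle.
\end{claim}

Two leaves at $x$ belong to the same maximal independent sets, so a second leaf would give $m(G)=m(G-v)$. This is less than $\gamma$ by Proposition~\ref{all}, since $G-v$ is connected and too large to be basic. If $x$ lies on a cycle, then $\deg x\ge3$ and (\ref{leaf}) gives
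$$
m(G)\le g(n-2,r-1)+g(n-4,r-1)=\gamma.
$$
Equality would require $\deg x=3$ with $G-v-x$ basic. But if $\deg x=3$, then $G-v-x$ is connected and has at least four vertices. So in either case $m(G)<\gamma$, a contradiction.

\medskip

A {\em tail\/} is a path $vxy$ with $\deg v=1$ and $\deg x=2$. We call $x$ its {\em middle\/} and $y$ its {\em base}. By (\ref{leaf}), attaching a new tail to a graph $K$ at $y$ produces a graph with $m(K)+m(K-y)$ maximal independent sets.

\begin{claim}\label{tails}
All tails of $G$ have the same base.
\end{claim}

Suppose two tails have bases $y\ne z$. They are disjoint because $n\ge6$. Delete their leaves and middles to obtain a graph $K$, and choose the notation so that $m(K-y)\ge m(K-z)$. Let $G'$ be $K$ with both tails attached at $y$. Then $G'$ is connected, has the same cycles as $G$, and
\begin{align*}
m(G)&=m(K)+m(K-y)+m(K-z)+m(K-y-z),\\
m(G')&=m(K)+3m(K-y).
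\end{align*}
We have $m(K-y)\ge m(K-z)\ge m(K-y-z)$, so the maximality of $m(G)$ forces these three numbers to be equal. Also $m(K)\le2m(K-y)$ by Lemma~\ref{count}~(2) and~(3). This yields the contradiction
$$
m(G)\le5m(K-y-z)\le5g(n-6,r)=\tfrac54\,g(n-2,r)\le\tfrac{15}{16}\gamma.
$$

An {\em end cycle\/} is a cycle whose vertices, with at most one exception, have degree 2 in $G$.

\begin{claim}\label{long}
Every end cycle is a triangle.
\end{claim}

Otherwise let $x,u,v,w$ be consecutive on a longer end cycle, all of whose vertices other than $x$ have degree 2. Both $G-v$ and $G-N[v]$ are connected, so
$$
m(G)\le m(G-v)+m(G-N[v])\le c(n-1,r-1)+c(n-3,r-1)=\gamma+\eps.
$$
Equality must hold throughout. Since $G-v$ has at least five vertices and has the leaf $u$, induction shows that it is a bouquet. In a bouquet of this size the neighbor of a leaf has degree 2. Hence $\deg x=2$, which makes $G$ a cycle and $G-v$ a path. The only such bouquet is $P_5$, so $G\cong C_6$. But $m(C_6)=5<6=g(5,1)\le\gamma$.

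\begin{claim}\label{two}
If two end triangles meet, then $G\cong E$.
\end{claim}

Let the triangles be $xuv$ and $xu'v'$, and delete the edge $xv'$. In formula (\ref{tri}) for $xuv$, this merely adds an isolated vertex to $G-N[x]$, so $m$ is unchanged. By induction $c(n,r)\le m(G)\le c(n,r-1)$, and Lemma~\ref{bouquet}~(1) gives $(n,r)=(7,2)$. The two vertices outside the triangles lie on no cycle, and by Claim~\ref{leaves} neither is a leaf at $x$. So they form a tail with base $x$, and the claim follows.

\medskip

Since $E$ is a bouquet, we may now assume that no two end triangles meet. Let $y$ be the common base of the tails, or any vertex if there are no tails. Let $X$ consist of $y$ and all cutvertices that are not middles of tails, and choose $x\in X$ as far from $y$ as possible. Call a component of $G-x$ a {\em petal\/} if it contains neither $y$ nor the middle of a tail.

By the choice of $x$, a petal contains no cutvertex of $G$, and so by Claim~\ref{deg} its vertices have degree at most 2 in $G$. A petal is therefore either a single leaf or a path that forms an end cycle with $x$. By Claim~\ref{long} such a cycle is a triangle. Claim~\ref{leaves} and our assumption on end triangles now show that there is at most one petal.

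Suppose $x=y$. Then $G$ consists of $y$, the tails, and at most one petal. So $G$ is a bouquet unless it has a petal which is a leaf. In that event $n=2k+2$, where $k\ge2$ is the number of tails, and (\ref{leaf}) gives the contradiction
$$
m(G)=2^k+1<\tfrac43\cdot2^k=g(n-1,0)\le\gamma.
$$

Suppose $x\ne y$. Then $x$ is a cutvertex, and $G-x$ consists of the component $H$ containing $y$ and exactly one petal. If the petal were a leaf, then by Claim~\ref{leaves} the vertex $x$ would have only one neighbor in $H$ and would be the middle of a tail, contrary to $x\in X$. So the petal forms a triangle with $x$, and (\ref{tri}) gives
$$
m(G)=2m(H)+m(G-N[x])\le2c(n-3,r-1)+g(n-4,r-1)=\gamma+\eps.
$$
Equality must hold, so by Proposition~\ref{all} the graph $G-N[x]$ is basic and has $n-4$ vertices. Thus $x$ has just one neighbor $z$ in $H$, and $G-z\cong K_3\uplus(G-N[x])$ is basic. If $z$ had two neighbors in one triangle of $G-z$, they would violate Claim~\ref{deg}. Hence $G$ is a bouquet with center $z$.
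\end{proof}

Part (II) now follows from the table when $n\le5$, and from Proposition~\ref{conn} and Lemma~\ref{bouquet}~(2) when $n\ge6$. This completes the proof of Theorem~\ref{main}.

\medskip

We close by noting that the argument proves a little more. The {\em cycle rank\/} of a graph is the least number of edges whose removal leaves a forest, and it never exceeds the number of cycles. Theorem~\ref{main} remains true if we assume only that $G$ has cycle rank at most $r$. Deleting a vertex or edge of a cycle lowers the rank, and the rank equals the number of cycles for basic graphs, for bouquets, and for graphs of rank at most 1. So only Claim~\ref{deg} needs a change. There the rank drops by at least 2, and we get
$$
m(G)\le c(n-1,r-2)+g(n-4,r-2)=\tfrac23\,g(n,r)+\eps(n-1,r-2).
$$
The right side is $\gamma$ if $n\equiv r$. Otherwise it is $\frac89\gamma+2^{r-3}$, and $\gamma\ge3^r$. In both cases it is less than $\gamma+\eps$.

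\end{document}
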